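# Unconditional bases split over essentially incomparable summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every unconditional basis of a finite direct sum of pairwise essentially incomparable quasi-Banach spaces splits into bases of the summands. In particular, this holds for $X\oplus Y$ whenever every operator from $X$ to $Y$ is strictly singular, which answers a question of Wojtaszczyk from 1978. No convexity is assumed, and the summands are not assumed to have bases. Essential incomparability is also necessary for the strong form of splitting that we obtain. The splitting theorem extends to infinite direct sums.

## 1. Introduction

Spaces are real or complex quasi-Banach spaces, operators are bounded and linear, and subspaces are closed. The symbol $\ell_\infty$ stands for $c_0$.

Let $(e_n)$ be an unconditional basis of $Z$. For $A\subseteq\mathbb N$, let $Z_A$ be the closed span of $\{e_n:n\in A\}$, and let $P_A$ be the coordinate projection onto $Z_A$. The basis *splits* over a decomposition $Z=\bigoplus_i X_i$ if there is a partition $(A_i)$ of $\mathbb N$ with $Z_{A_i}\simeq X_i$ for every $i$.

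### Previous results

Albiac and Ansorena [1] proved that every unconditional basis of $\bigoplus_{p\in F}\ell_p$ splits when $F\subset(0,\infty]$ is finite. This completed work of Edelstein and Wojtaszczyk [6] and Ortyński [10]. The strongest general splitting theorems I know of are the following.

* Wojtaszczyk [13] proved splitting for Banach spaces $X\oplus Y$ when every operator from $X$ to $Y$ is **compact**. He asked whether strict singularity suffices.
* Casazza, Kalton and Tzafriri [5] treated **totally incomparable** Banach spaces (those with no common infinite-dimensional subspace), assuming that both have unconditional bases. They left Wojtaszczyk's question open.
* Albiac, Ansorena and Wojtaszczyk [3] considered $X\oplus U$ with $X$ quasi-Banach and $U$ Banach. Under further hypotheses they transfer splitting from $\widehat X\oplus U$, where $\widehat X$ is the Banach envelope. In their applications $U$ is subprojective and every operator from $X$ to $U$ is strictly singular.
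* Albiac and Ansorena [2] proved splitting for finite families of Banach spaces with suitable upper and lower lattice estimates, by reduction to Wojtaszczyk's compactness theorem.

### New results

An operator $T:X\to Y$ is *inessential* if $I_X-ST$ is Fredholm for every operator $S:Y\to X$. Following González [7], we call $X$ and $Y$ *essentially incomparable* if every operator from $X$ to $Y$ is inessential. This relation is symmetric. We write $S\equiv T$ when $S-T$ is inessential.

**Theorem A.** *Let $Z=X_1\oplus\dots\oplus X_m$ be a quasi-Banach space with an unconditional basis. The following are equivalent.*

(a) *The spaces $X_1,\dots,X_m$ are pairwise essentially incomparable.*

(b) *For every unconditional basis of $Z$ there are a partition $(A_i)_{i=1}^m$ of $\mathbb N$ and an automorphism $W\equiv I$ of $Z$ such that $W(X_i)=Z_{A_i}$ for all $i$.*

Recall that an operator is *strictly singular* if it is not bounded below on any infinite-dimensional subspace.

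**Corollary B.** *Suppose that for each pair $i\ne j$, either all operators $X_i\to X_j$ or all operators $X_j\to X_i$ are strictly singular. Then every unconditional basis of $X_1\oplus\dots\oplus X_m$ splits. In particular, if the sum has an unconditional basis, so does each summand.*

This answers Wojtaszczyk's question. It contains the theorem of [1], as well as the compact and totally incomparable cases above. To my knowledge it is new even for Banach spaces.

**Theorem C.** *Let $(X_i)_{i=1}^\infty$ be a Schauder decomposition of a quasi-Banach space $Z$ into infinite-dimensional subspaces. Suppose that each $X_i$ is essentially incomparable with the closed span of the others. Then every unconditional basis of $Z$ splits over $(X_i)_{i=1}^\infty$.*

These results rest on the following theorem about a single operator.

**Theorem D.** *Let $Z$ be a quasi-Banach space with an unconditional basis $(e_n)$. Let $T$ be an operator on $Z$ such that*
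$$T^2\equiv T\qquad\text{and}\qquad TP_B\equiv P_BT\quad\text{for all }B\subseteq\mathbb N.\tag{1}$$
*Then $T\equiv P_A$, where $A=\{n:|e_n^*(Te_n)|>1/2\}$.*

Theorem D is an analogue, for idempotents modulo inessential operators, of the Johnson–Parrott theorem on Hilbert space [9]. The obstacle is that the diagonal blocks of an inessential operator need not tend to zero in norm. For triangular operators, however, their spectral radii do tend to zero, and a comparison of trace with rank shows that this is enough.

Averaging over coordinate projections is a classical device; see, for example, [8, §5.1]. Finite-dimensional spectral arguments were used for a related problem in [4]. The use of Fredholm theory in splitting problems goes back to [6].

Section 5 gives applications to uniqueness of unconditional bases, to cancellation of $\ell_p$, and to infinite and mixed-norm sums of $\ell_p$ spaces.

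## 2. Fredholm theory without local convexity

The facts in this section are classical for Banach spaces. We include proofs that do not use convexity.

By the Aoki–Rolewicz theorem we may assume that quasi-norms are $s$-norms for some $0<s\le1$, meaning that $\|x+y\|^s\le\|x\|^s+\|y\|^s$. A series of operators converges whenever the norms of its terms decay geometrically. In particular, Neumann series are available. The open mapping theorem also holds.

Every space in the proofs embeds in a space with a basis. Its dual therefore separates points, so its finite-dimensional subspaces are complemented.

An operator is *Fredholm* if its kernel has finite dimension and its range has finite codimension. Its *index* is the first number minus the second. We use the following standard consequences of linear algebra and the preceding remarks.

* A Fredholm operator has closed range and is invertible modulo finite-rank operators. If its index is zero, it is a finite-rank perturbation of an isomorphism.
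* Finite-rank perturbations preserve the Fredholm property and the index.
* If two of $S,T,ST$ are Fredholm, so is the third, and $\operatorname{ind}ST=\operatorname{ind}S+\operatorname{ind}T$.
* $I-ST$ is Fredholm if and only if $I-TS$ is, because $T$ induces bijections between their kernels and between their cokernels.

The last fact gives the symmetry of essential incomparability.

Given an unconditional basis, we renorm the space and rescale the basis so that $\|e_n\|=1$ and
$$\Big\|\sum\gamma_na_ne_n\Big\|\le\sup_n|\gamma_n|\,\Big\|\sum a_ne_n\Big\|.$$
This changes neither the projections $P_A$ nor the diagonal entries $e_n^*(Te_n)$ of an operator.

**Lemma 2.1.** *Inessential operators are stable under sums and under composition with arbitrary operators. Norm limits of finite-rank operators are inessential. An inessential projection has finite rank.*

*Proof.* Let $T$ be inessential. Then $I-S(UTV)$ is Fredholm because $I-(VSU)T$ is. Hence $UTV$ is inessential.

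Let $T_1,T_2$ be inessential, and let $U$ invert $I-ST_1$ modulo finite-rank operators. Then $U(I-ST_1-ST_2)$ is a finite-rank perturbation of the Fredholm operator $I-UST_2$. Hence $I-S(T_1+T_2)$ is Fredholm.

If $K$ is a limit of finite-rank operators, then $I-SK$ is a finite-rank perturbation of an invertible operator. Finally, the range of a projection $P$ is $\ker(I-P)$. ∎

**Lemma 2.2.** *Let $R$ be an inessential operator on $Z$. Then $I-tR$ has index zero for every scalar $t$. The set $\Sigma$ of scalars $t$ for which $I-tR$ is not invertible has no accumulation point.*

*Proof.* Suppose $U$ inverts a Fredholm operator $G$ modulo finite-rank operators. For small $E$, the operator $U(G+E)$ is a finite-rank perturbation of the invertible operator $I+UE$. Thus the index is locally constant, which gives the first assertion.

Fix $t_0$, and choose $F$ of finite rank such that $I-t_0R+F$ is invertible. For $t$ near $t_0$, the operator $G_t=I-tR+F$ has an inverse given by a power series in $t-t_0$. Since $I-tR=(I-FG_t^{-1})G_t$, near $t_0$ the set $\Sigma$ is the zero set of the analytic function
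$$t\longmapsto\det\big((I-FG_t^{-1})|_{F(Z)}\big).$$
Every accumulation point of $\Sigma$ is therefore an interior point of $\Sigma$. So the set of accumulation points is open and closed. It does not contain $0$, hence it is empty. ∎

The next lemma is part of Żelazko's theory of $s$-normed algebras [14].

**Lemma 2.3.** *Let $R$ be an operator on a complex space. If $\lambda I-R$ is invertible for all $|\lambda|>c$, then $\lim_n\|R^n\|^{1/n}\le c$.*

*Proof.* Let $\mathcal A$ be the commutative unital algebra generated by $R$ and these inverses. The function $\rho(S)=\lim_n\|S^n\|^{1/n}$ is homogeneous and submultiplicative on $\mathcal A$. If $a>\rho(S)$ and $b>\rho(T)$, the binomial theorem gives
$$\|(S+T)^n\|\le C(n+1)^{1/s}(a+b)^n$$
with $C$ independent of $n$. Thus $\rho$ is subadditive, and the completion of $(\mathcal A/\rho^{-1}(0),\rho)$ is a Banach algebra.

In this algebra the class of $R$ has spectrum in $\{|\lambda|\le c\}$. By Gelfand's formula, $\rho(R)=\lim_n\rho(R^n)^{1/n}\le c$. ∎

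**Lemma 2.4.** *Let $X,Y$ be complemented subspaces of a space $Z$ with an unconditional basis. Every strictly singular operator from $X$ to $Y$ is inessential.*

*Proof.* Both classes of operators are stable under composition with arbitrary operators. So it suffices to show that $I-R$ is Fredholm for every strictly singular $R:Z\to Z$.

We first claim that there are $N$ and $c>0$ such that, with $E=Z_{\{n>N\}}$,
$$\|(I-tR)y\|\ge c\|y\|\qquad(y\in E,\ 0\le t\le1).\tag{2}$$
Otherwise there are a normalized block sequence $(y_k)$ and $t_k\in[0,1]$ with $\|y_k-t_kRy_k\|\to0$. After passing to a subsequence, $t_k\to t$ and $\sum_k\|y_k-tRy_k\|^s\le1/2$. Then $\|y-tRy\|^s\le\|y\|^s/2$ on the closed span of $(y_k)$. So $R$ is bounded below on that span, a contradiction.

By (2), $M_t=(I-tR)E$ is closed. Let $h(t)$ be its codimension, so that $h(0)=N$.

Suppose $h(t)\le N$. Choose a basis of $Z/M_t$ that maximizes the modulus of the determinant among tuples in the unit ball. By Cramer's rule, its coordinate functionals have norm at most one. Lift this basis to vectors of norm at most $2$, and let $F$ be their span. By (2), each $z\in Z$ can be written as
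$$z=f+(I-tR)y,\qquad f\in F,\quad y\in E,\quad\|y\|\le C\|z\|,$$
where $C$ depends only on $N$, $c$ and $s$.

Let $u\in[0,1]$ satisfy $|u-t|\,C\|R\|\le1/2$. Then every $z$ lies within $\|z\|/2$ of the closed subspace $F+M_u$. Iterating gives $F+M_u=Z$, so $h(u)\le h(t)\le N$. Exchanging $t$ and $u$ gives $h(u)=h(t)$.

Finitely many such steps yield $h(1)=N$. Together with (2), this shows that $I-R$ is Fredholm. ∎

## 3. Proof of Theorem D

Until the last paragraph of this section the scalars are complex. We write $r(M)$ for the largest modulus of an eigenvalue of a finite square matrix $M$. The number of nonzero eigenvalues, counted with algebraic multiplicity, is at most the rank. Therefore
$$|\operatorname{tr}M|\le r(M)\operatorname{rank}M.\tag{3}$$

A *blocking* is a partition of $\mathbb N$ into nonempty finite intervals $I_1<I_2<\cdots$. Put $V_k=Z_{I_1\cup\dots\cup I_k}$. An operator $T$ is *triangular* if $T(V_k)\subseteq V_k$ for all $k$. Its *$k$th block* is $T_k=P_{I_k}T|_{Z_{I_k}}$.

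The triangular operators form a closed algebra containing the diagonal operators. On this algebra, $T\mapsto T_k$ is multiplicative and $\|T_k\|\le\|T\|$. The eigenvalues of $T|_{V_k}$ are those of $T_1,\dots,T_k$.

**Lemma 3.1.** *Let $T$ be an operator on $Z$.*

(a) *There is $T'\equiv T$ with the same diagonal such that every $T'e_n$ is finitely supported.*

(b) *For such a $T'$, every infinite subset of $\mathbb N$ contains a set $B=\{n_1<n_2<\cdots\}$ such that $P_BT'P_B$ is triangular for some blocking, and its $k$th block has the eigenvalue $e_{n_k}^*(Te_{n_k})$.*

*Proof.* (a) Choose $N_n\ge n$ so that $v_n=P_{\{j>N_n\}}Te_n$ satisfies $\|v_n\|^s\le2^{-n}$. Subtract from $T$ the operator $\sum_ne_n^*(\cdot)v_n$, which is a norm limit of finite-rank operators.

(b) Choose $n_{k+1}>n_k$ in the given set, beyond the supports of $T'e_{n_1},\dots,T'e_{n_k}$. Take $I_k=(n_{k-1},n_k]$, with $n_0=0$. Then $P_BT'P_B$ is triangular. All entries of its $k$th block vanish except possibly the diagonal entry at $n_k$, which is $e_{n_k}^*(Te_{n_k})$. ∎

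**Lemma 3.2.** *Let $R$ be an inessential operator on $Z$.*

(a) *If $R$ is triangular, then $r(R_k)\to0$.*

(b) *In all cases, $e_n^*(Re_n)\to0$.*

*Proof.* (a) Otherwise there are $k_1<k_2<\cdots$ and eigenvalues $\lambda_j$ of $R_{k_j}$ with $\inf_j|\lambda_j|>0$. Let $D$ be the bounded diagonal operator equal to $(1+1/j)/\lambda_j$ on $I_{k_j}$ and to zero elsewhere. Then $DR$ is inessential and triangular, and each $1+1/j$ is an eigenvalue of $DR$. This contradicts Lemma 2.2.

(b) Otherwise there is an infinite set on which the diagonal of $R$ is bounded away from zero. Lemma 3.1 then produces an inessential triangular operator that contradicts (a). ∎

The next proposition is the main step.

**Proposition 3.3.** *If $T$ satisfies (1) and $e_n^*(Te_n)\to0$, then $T$ is inessential.*

*Proof.* By Lemmas 2.1 and 3.2(b), the hypotheses are unchanged when an inessential operator is added to $T$.

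**Step 1: we may assume that $T$ is triangular.** By Lemma 3.1(a), assume that each $Te_n$ is finitely supported. Choose a blocking with $T(V_k)\subseteq V_{k+1}$ for all $k$, and put $E=\bigcup_kI_{2k}$. By (1),
$$T\equiv P_ETP_E+(I-P_E)T(I-P_E).$$
The operator on the right is triangular, because the entries leading from $I_k$ to $I_{k+1}$ have been removed. We fix this blocking from now on.

**Step 2: there is a triangular projection $Q\equiv T$.** The operator $R=T-T^2$ is inessential and triangular. By Lemma 3.2(a), there is $k_0$ such that $r(R_k)\le1/8$ for $k>k_0$.

Let $G=\bigcup_{k>k_0}I_k$. Replace $T$ by its finite-rank perturbation $P_GTP_G$, and redefine $R=T-T^2$. Now $r(R_k)\le1/8$ for every $k$.

If $|\lambda|>1/8$, then $\lambda I-R$ maps each $V_k$ onto itself, so it has dense range. It is Fredholm of index zero by Lemma 2.2, hence invertible. Lemma 2.3 gives $\lim_n\|R^n\|^{1/n}\le1/8$. Since $\binom{2n}n\le4^n$, the series
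$$H=\sum_{n=0}^\infty\binom{2n}nR^n$$
converges geometrically.

This is the binomial series for $(1-4x)^{-1/2}$, so $H^2(I-4R)=I$. The operator $H$ is triangular and commutes with $T$. Also $H\equiv I$, because $H-I$ is the product of $R$ and a bounded operator. Since $(2T-I)^2=I-4R$, the operator
$$Q=\tfrac12\big(I+(2T-I)H\big)$$
is a triangular projection, and $Q\equiv T$.

**Step 3: $Q_k=0$ for all large $k$.** Write
$$q_{ij}=e_i^*(Qe_j),\qquad d_k=\operatorname{rank}Q_k,\qquad\varepsilon_k=\max_{i\in I_k}|q_{ii}|.$$
Since $Q\equiv T$, we have $\varepsilon_k\to0$. Since $Q_k$ is a projection,
$$\sum_{i,j\in I_k}q_{ij}q_{ji}=\operatorname{tr}Q_k^2=d_k.\tag{4}$$
Choose a diagonal matrix $D$ with unimodular entries such that $\operatorname{tr}(DQ_k)=\sum_{i\in I_k}|q_{ii}|$. We have $r(DQ_k)\le\|Q\|$, so (3) gives $\sum_{i\in I_k}|q_{ii}|\le\|Q\|d_k$. Hence, for all large $k$,
$$\sum_{i\in I_k}|q_{ii}|^2\le\varepsilon_k\|Q\|d_k\le d_k/2.\tag{5}$$

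For $B\subseteq I_k$, consider the operator $M_k(B)=P_BQ_k(I-P_B)Q_k$ on $Z_{I_k}$. Its rank is at most $d_k$, and
$$\operatorname{tr}M_k(B)=\sum_{i\in B}\ \sum_{j\in I_k\setminus B}q_{ij}q_{ji}.$$
By (4), the average of this trace over all subsets $B$ of $I_k$ is
$$\frac14\sum_{\substack{i,j\in I_k\\ i\ne j}}q_{ij}q_{ji}=\frac14\Big(d_k-\sum_{i\in I_k}q_{ii}^2\Big).$$
By (5), for each large $k$ there is $B_k\subseteq I_k$ with $|\operatorname{tr}M_k(B_k)|\ge d_k/8$. Applying (3) again gives
$$r\big(M_k(B_k)\big)\ge1/8\qquad\text{whenever $k$ is large and }d_k\ne0.\tag{6}$$

Let $B$ be the union of these sets $B_k$, and put $M=P_BQ(I-P_B)Q$. Since $Q$ satisfies (1), $M$ is inessential. It is triangular, and its $k$th block is $M_k(B_k)$ for large $k$. Lemma 3.2(a) and (6) now force $d_k=0$ for all large $k$.

**Step 4: conclusion.** The rank of the projection $Q|_{V_k}$ equals its trace, which is $d_1+\dots+d_k$. By Step 3 these ranks are bounded. Since $\bigcup_kV_k$ is dense, $Q$ has finite rank. Thus $T\equiv Q\equiv0$. ∎

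*Proof of Theorem D.* Put $t_n=e_n^*(Te_n)$. We first show that $t_n^2-t_n\to0$.

Otherwise, apply Lemma 3.1 to an infinite set on which $|t_n^2-t_n|\ge c>0$, and put $S=P_BT'P_B$. By (1), the triangular operator $S^2-S$ is inessential. Its $k$th block has the eigenvalue $t_{n_k}^2-t_{n_k}$, contradicting Lemma 3.2(a).

It follows that $t_n-\mathbf 1_A(n)\to0$. The operators $(I-P_A)T$ and $P_A(I-T)$ both satisfy (1), and their diagonals tend to zero. By Proposition 3.3 they are inessential. Their difference is $T-P_A$, which proves the complex case.

If $Z$ is real, give $Z_{\mathbb C}=Z\oplus iZ$ the quasi-norm $\|\sum a_ne_n\|=\|\sum|a_n|e_n\|_Z$. An operator $R$ on $Z$ is inessential if and only if its complexification $R_{\mathbb C}$ is. Indeed, if $R$ is inessential, then $R_{\mathbb C}=R\oplus R$ is inessential as a real operator by Lemma 2.1, and hence as a complex operator. Conversely, if $R_{\mathbb C}$ is inessential, then $(I-SR)_{\mathbb C}$ is Fredholm for every $S$, and so is $I-SR$. The real case follows by applying the complex case to $T_{\mathbb C}$. ∎

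## 4. The splitting theorems

**Lemma 4.1.** *Let $Z=X\oplus Y$ have an unconditional basis, with $X$ and $Y$ essentially incomparable. Let $\pi$ be the projection onto $X$ along $Y$. Then $\pi\equiv P_A$ for some $A\subseteq\mathbb N$. For every such $A$, the operator $P_A|_X:X\to Z_A$ is Fredholm. Adding one point to $A$ lowers its index by one.*

*Proof.* For any operator $U$ on $Z$,
$$\pi U-U\pi=\pi U(I-\pi)-(I-\pi)U\pi\equiv0,$$
because the two terms factor through operators $Y\to X$ and $X\to Y$ respectively. Theorem D gives $A$.

The two products of $P_A|_X:X\to Z_A$ and $\pi|_{Z_A}:Z_A\to X$ are inessential perturbations of the identity, so they are Fredholm. Hence $P_A|_X$ has finite-dimensional kernel and cokernel.

Finally, let $n\notin A$. The map $P_A|_X$ is $P_{A\cup\{n\}}|_X$ followed by the coordinate map $Z_{A\cup\{n\}}\to Z_A$, which has index one. ∎

Below, $\pi_i$ denotes the projection onto $X_i$ associated with the decomposition.

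*Proof of Theorem A.* **(a) ⇒ (b).** By Lemma 2.1, each $X_i$ is essentially incomparable with the sum of the others. Lemma 4.1 gives sets $A_i$ with $\pi_i\equiv P_{A_i}$. For $i\ne j$,
$$P_{A_i\cap A_j}\equiv\pi_i\pi_j=0,\qquad\text{and}\qquad P_{\mathbb N\setminus\bigcup_iA_i}\equiv\prod_i(I-\pi_i)=0.$$
These projections have finite rank by Lemma 2.1. After finitely many changes we may therefore assume that $(A_i)$ is a partition.

Let $W_i=P_{A_i}|_{X_i}:X_i\to Z_{A_i}$. The direct sum of these operators is $\sum_iP_{A_i}\pi_i\equiv I$. By Lemma 2.2, $\sum_i\operatorname{ind}W_i=0$.

If the indices are not all zero, choose $i,j$ with $\operatorname{ind}W_i>0>\operatorname{ind}W_j$. The set $A_j$ is nonempty, since $W_j$ is not onto. Move one point from $A_j$ to $A_i$. By Lemma 4.1, this lowers $\sum_l|\operatorname{ind}W_l|$ by two.

After finitely many moves all the indices vanish. Each $W_i$ then has a finite-rank perturbation that is an isomorphism of $X_i$ onto $Z_{A_i}$. The direct sum of these isomorphisms is the required $W$.

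**(b) ⇒ (a).** Fix $i\ne j$ and an operator $S:X_i\to X_j$. Regard $N=S\pi_i$ as an operator on $Z$. Then $N^2=0$, $\pi_iN=0$ and $N\pi_i=N$. In particular, $U=I+N$ is an automorphism.

Applying (b) to an unconditional basis $(e_n)$ gives $\pi_i\equiv W\pi_iW^{-1}=P_{A_i}$. Applying it to $(Ue_n)$ gives $\pi_i\equiv UP_BU^{-1}$ for some $B$. Thus
$$\pi_i-N=U^{-1}\pi_iU\equiv P_B.$$
Since $P_{A_i}$ and $P_B$ commute,
$$N=\pi_i(\pi_i-N)-(\pi_i-N)\pi_i\equiv0.$$
Hence $S$ is inessential. ∎

*Proof of Corollary B.* If the sum has an unconditional basis, Lemma 2.4 shows that the summands are pairwise essentially incomparable. Apply Theorem A. ∎

*Proof of Theorem C.* Lemma 4.1 gives sets $A_i$ with $\pi_i\equiv P_{A_i}$. They are infinite because the $X_i$ are infinite-dimensional. As above, their pairwise intersections are finite.

We recursively choose pairwise disjoint sets $B_i$ such that:

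* $B_i\triangle A_i$ is finite;
* $i\in B_1\cup\dots\cup B_i$;
* $P_{B_i}|_{X_i}:X_i\to Z_{B_i}$ has index zero.

At step $i$, start with $(A_i\cup\{i\})\setminus\bigcup_{j<i}B_j$, which differs from $A_i$ by a finite set. If the corresponding index is negative, delete the appropriate number of points other than $i$. If it is positive, add the appropriate number of unused points of $A_{i+1}$; infinitely many are available.

The sets $B_i$ partition $\mathbb N$. Since the indices vanish, $Z_{B_i}\simeq X_i$ for every $i$. ∎

## 5. Applications

### Uniqueness of unconditional bases

It is asked in [2, 3] whether uniqueness of the normalized unconditional basis, up to equivalence and permutation, passes to finite direct sums. The answer is positive for all essentially incomparable summands.

**Corollary 5.1.** *Suppose $X_1,\dots,X_m$ are pairwise essentially incomparable and each has a unique unconditional basis up to permutation. Then so does $X_1\oplus\dots\oplus X_m$.*

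*Proof.* Split a normalized unconditional basis by Theorem A, and apply uniqueness to each part. ∎

### Cancellation of $\ell_p$

**Corollary 5.2.** *Let $1\le p\le\infty$ and let $Y$ be a quasi-Banach space.*

(a) *If $Y$ has no complemented copy of $\ell_p$, then every unconditional basis of $Y\oplus\ell_p$ splits.*

(b) *In all cases, $Y\oplus\ell_p$ has an unconditional basis if and only if $Y$ has one.*

*Proof.* (a) Suppose $T:Y\to\ell_p$ is bounded below on an infinite-dimensional subspace $M$. By Pełczyński's theorem [11], there is a projection $\Pi$ of $\ell_p$ onto a subspace of $T(M)$ isomorphic to $\ell_p$. Then $(T|_M)^{-1}\Pi T$ projects $Y$ onto a copy of $\ell_p$, contrary to the hypothesis. Thus every operator $Y\to\ell_p$ is strictly singular, and Corollary B applies.

(b) One implication is trivial. For the other, either (a) applies, or $Y$ has a complemented copy of $\ell_p$, in which case $Y\simeq Y\oplus\ell_p$. ∎

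### Infinite and mixed-norm sums

Each part of the next result contains the main theorem of [1].

**Corollary 5.3.** *Every unconditional basis of either of the following spaces splits over the displayed summands.*

(a) *$\big(\bigoplus_{p\in F}\ell_p\big)_{\ell_q}$, where $F\subset(0,\infty]$ is finite or countable, $\inf F>0$, and $q\in(0,\infty]\setminus F$.*

(b) *$\bigoplus_{i=1}^m\ell_{p_i}(\ell_{q_i})$, where the sets $\{p_i,q_i\}\subset(0,\infty]$ are pairwise disjoint. The case $p_i=q_i$ is allowed.*

*Proof.* We first recall why, when $\inf_jr_j>0$, every infinite-dimensional subspace $M$ of $(\bigoplus_j\ell_{r_j})_{\ell_q}$ contains a copy of $\ell_q$ or of some $\ell_{r_j}$.

Consider first a finite sum. By the gliding hump argument, $M$ contains a sequence equivalent to a normalized disjointly supported sequence $(u_k)$. Pass to a subsequence such that, for each $j$, the norms of the $j$th components are either bounded away from zero or $s$-summable. Then $(u_k)$ is equivalent to the unit vector basis of $\ell_r$, where $r$ is the least $r_j$ for which the first alternative holds.

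For an infinite sum, suppose $M$ contains no $\ell_{r_j}$. By the finite case, no projection onto finitely many summands is bounded below on $M$. So $M$ contains arbitrarily small perturbations of a normalized sequence supported on disjoint finite sets of summands. Hence $M$ contains $\ell_q$.

The spaces $\ell_a$ and $\ell_b$ are totally incomparable for distinct $a,b\in(0,\infty]$ [11, 12]. It follows that two sums of the above form with disjoint sets of exponents are totally incomparable. Part (b) and the finite case of (a) now follow from Corollary B. The infinite case of (a) follows from Lemma 2.4 and Theorem C. ∎

For example, for distinct $p,q,r\in(0,1)$, the space
$$\ell_p(\ell_2)\oplus\ell_q(c_0)\oplus\ell_1(\ell_r)$$
has a unique unconditional basis up to permutation, since each of its three summands does (see the introduction of [3]).

**Scope.** Essential incomparability is necessary for statement (b) of Theorem A, but not for splitting alone, as $\ell_1\oplus\ell_1$ shows. I do not know whether splitting follows from the weaker assumption that the summands have no common infinite-dimensional complemented subspace. In Theorem C, no uniform bound on the isomorphism constants is asserted.

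## References

1. F. Albiac and J. L. Ansorena, *Projections and unconditional bases in direct sums of $\ell_p$ spaces, $0<p\le\infty$*, arXiv:1909.06829.
2. F. Albiac and J. L. Ansorena, *Uniqueness of unconditional basis of $\ell_2\oplus\mathcal T^{(2)}$*, Proc. Amer. Math. Soc. **150** (2022), 709–717.
3. F. Albiac, J. L. Ansorena and P. Wojtaszczyk, *Uniqueness of unconditional basis of $H_p(\mathbb T)\oplus\ell_2$ and $H_p(\mathbb T)\oplus\mathcal T^{(2)}$ for $0<p<1$*, J. Funct. Anal. **283** (2022), 109597.
4. P. G. Casazza and N. J. Kalton, *Unconditional bases and unconditional finite-dimensional decompositions in Banach spaces*, arXiv:math/9408207.
5. P. G. Casazza, N. J. Kalton and L. Tzafriri, *Decompositions of Banach lattices into direct sums*, Trans. Amer. Math. Soc. **304** (1987), 771–800.
6. I. S. Edelstein and P. Wojtaszczyk, *On projections and unconditional bases in direct sums of Banach spaces*, Studia Math. **56** (1976), 263–276.
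7. M. González, *On essentially incomparable Banach spaces*, Math. Z. **215** (1994), 621–629.
8. W. T. Gowers and B. Maurey, *Banach spaces with small spaces of operators*, Math. Ann. **307** (1997), 543–568.
9. B. E. Johnson and S. K. Parrott, *Operators commuting with a von Neumann algebra modulo the set of compact operators*, J. Funct. Anal. **11** (1972), 39–61.
10. A. Ortyński, *Unconditional bases in $\ell_p\oplus\ell_q$, $0<p<q<1$*, Math. Nachr. **103** (1981), 109–116.
11. A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. **19** (1960), 209–228.
12. W. J. Stiles, *Some properties of $\ell_p$, $0<p<1$*, Studia Math. **42** (1972), 109–119.
13. P. Wojtaszczyk, *On projections and unconditional bases in direct sums of Banach spaces II*, Studia Math. **62** (1978), 193–201.
14. W. Żelazko, *Metric generalizations of Banach algebras*, Rozprawy Mat. **47** (1965).
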